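\documentclass[12pt]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\T{\mathcal{T}}
\newcommand\cD{\mathcal{D}}
\newcommand\cM{\mathcal{M}}
\newcommand\s{\mathbf{s}}
\newcommand\x{\mathbf{x}}
\newcommand\z{\mathbf{z}}
\newcommand\ri{\mathrm{i}}
\newcommand\pmi{\mathrm{pmi}}
\newcommand\diag{\mathrm{diag}}
\DeclareMathOperator{\spn}{span}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Identifiability under pairwise mean independence]{Identifiability under pairwise mean independence:\\ a proof by linear algebra}
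\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Component analysis recovers latent sources from an invertible linear mixture. Ribot, Seigal, and Zwiernik showed that pairwise mean independence of sufficiently general sources determines the mixing matrix. Their proof rests on a separate theorem: an orthogonal basis of eigenvectors of a symmetric tensor is generically unique. We give a short, self-contained proof of both results. We express a sufficient condition for uniqueness as the non-vanishing of one determinant, and we check it at one diagonal tensor. The check comes down to the inequality $4+\dots+4^{i-1}<4^i$. The argument is the same in every dimension and for every cumulant order $d\geq3$, and it gives the genericity polynomial explicitly.
\end{abstract}

\maketitle

\section{Introduction}

In blind source separation one observes a random vector $\x=A\s$ and asks for the invertible matrix $A\in\R^{n\times n}$ that mixed the unobserved sources $\s$. Independent component analysis (ICA) solves this problem when the sources are independent and at most one is Gaussian \cite{Com94}. Many models violate independence, for instance because the sources share a random scale \cite{MZ24}. Ribot, Seigal, and Zwiernik \cite{RSZ25b} showed that the following weaker property can take its place. They call the resulting model pairwise mean independent component analysis (PMICA).

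\begin{definition}
An integrable random vector $\s$ is \emph{pairwise mean independent} (PMI) when $\E(s_i\mid s_j)=\E(s_i)$ for any two distinct indices $i,j$.
\end{definition}

\begin{remark}[Sufficiently general sources]\label{rem:general}
Some sources, such as Gaussian ones, have to be excluded. As in \cite[Remark~1.1]{RSZ25b}, \emph{sufficiently general} means that a fixed polynomial is nonzero at a higher-order cumulant of the sources. As in \cite[Section~3]{RSZ25b}, the sources are first \emph{standardized}: each is shifted and scaled to mean zero and variance one.
\end{remark}

Fix $n\geq2$ and $d\geq3$. The $d$-th cumulant $\kappa_d(\s)$ belongs to the space $S^d(\R^n)$ of symmetric tensors of order $d$. For independent sources it lies in the subspace $V_\diag$ of diagonal tensors, and for PMI sources it lies in
\[
V_\pmi=\{\T\in S^d(\R^n)\mid \T_{ij\dots j}=0\text{ whenever }i\neq j\}.
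\]
Our goal is a short proof of the main theorem of \cite{RSZ25b}, which is Theorem~1.3 there. We state it with the quantifiers written out and with an explicit example of sufficiently general sources.

\begin{theorem}[Identifiability of PMICA]\label{thm:pmica}
There is a nonzero polynomial $p$ on $V_\pmi$, depending only on $n$ and $d$, with the following property. Let $\s$ be PMI, with positive variances and finite $d$-th moments, and suppose that its standardization $\bar\s$ satisfies $p(\kappa_d(\bar\s))\neq0$. If $A\s$ and $A'\s'$ have the same distribution, where $A,A'$ are invertible and $\s'$ is any PMI vector, then $A'$ is obtained by permuting and rescaling the columns of $A$.

The condition on $\s$ holds for independent Poisson variables with means $4,4^2,\dots,4^n$.
\end{theorem}

Three works are behind Theorem~\ref{thm:pmica}. First, Mesters and Zwiernik \cite{MZ24} recast identifiability in terms of zero patterns of cumulants and conjectured that the pattern $V_\pmi$ suffices. Second, \cite{RSZ25a} addressed the conjecture in the form of a spectral theorem: an orthogonal basis of eigenvectors of a symmetric tensor is generically unique. The method of that paper is to bound the dimension of the set of tensors with a second basis, first for binary tensors and then in general, through normal forms of orthogonal matrices. Third, \cite{RSZ25b} transferred this result to distributions, using Robeva's description of the complex eigenvectors of a diagonal tensor \cite{Rob16}. More recently, Zhao \cite{Zha26} gave an exact test for uniqueness of the basis and found that the exceptional set has codimension $2n-3$ when $d\geq5$; generic uniqueness itself is credited there to \cite{RSZ25a}.

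Our proof uses none of these results. We multiply the equations for an orthogonal basis of eigenvectors by monomials and collect the coefficients in a matrix. If this matrix has full column rank, the basis is unique (Lemma~\ref{lem:certificate}). It has full column rank at one diagonal tensor (Lemma~\ref{lem:witness}), and hence generically. There is no dimension count, no reduction to $n=2$, and no computation of eigenvectors.

The tools are classical. The matrix is a Macaulay matrix \cite{Mac02}, and we find its rank by the usual argument for diagonally dominant systems \cite{Tau49}. Checking a rank condition at one point is a standard route to generic uniqueness for tensors; see, e.g., \cite{DDL18}. The idea of looking at a diagonal tensor, and at two basis vectors with overlapping supports, comes from \cite[Lemma~3.3]{RSZ25b}. What we add is a way to turn that idea into a statement about rank, which then passes from the diagonal tensor to almost all of $V_\pmi$.

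Because the test tensor is diagonal, the same polynomial serves for every model between ICA and PMICA. This gives \cite[Theorem~1.4]{RSZ25b}.

\begin{theorem}\label{thm:between}
Let $V$ be a linear space with $V_\diag\subseteq V\subseteq V_\pmi$. Then $p$ is not identically zero on $V$. Let $\s,\s'$ have identity covariance and $d$-th cumulants in $V$, with $p(\kappa_d(\s))\neq0$. If $A,A'$ are invertible and $A\s$ and $A'\s'$ have the same covariance and the same $d$-th cumulant, then $A^{-1}A'$ is a signed permutation matrix.
\end{theorem}

Section~\ref{sec:cumulants} derives the zero pattern of PMI cumulants. Section~\ref{sec:proof} constructs $p$ and proves both theorems. Section~\ref{sec:general}, which the proofs do not need, looks at which distributions are sufficiently general.

\section{The zero pattern of the cumulants}\label{sec:cumulants}

Let $\s$ have finite moments of order $r$. Its characteristic function $\psi(t)=\E(e^{\ri\langle t,\s\rangle})$ is $r$ times continuously differentiable, and its $r$-th cumulant has entries
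\[
\kappa_r(\s)_{i_1\dots i_r}=\ri^{-r}\,(\partial_{i_1}\cdots\partial_{i_r}\log\psi)(0).
\]
We regard tensors as multilinear forms. If a matrix $Q$ has columns $q_1,\dots,q_n$, then $Q^\top\s$ has characteristic function $\psi(Qt)$, so the chain rule gives
\begin{equation}\label{eq:multilinear}
\kappa_r(Q^\top\s)_{i_1\dots i_r}=\kappa_r(\s)(q_{i_1},\dots,q_{i_r}).
\end{equation}
The next fact is known; see \cite[Proposition~3.3]{GLS24} and \cite[Theorem~2.3]{RSZ25b}.

\begin{lemma}\label{lem:zeros}
If $\s$ is PMI with finite moments of order $r\geq2$, then $\kappa_r(\s)_{ij\dots j}=0$ for $i\neq j$.
\end{lemma}

\begin{proof}
Conditioning on $s_j$ gives $\partial_i\psi(\tau e_j)=\ri\,\E(s_ie^{\ri\tau s_j})=\ri\,\E(s_i)\,\psi(\tau e_j)$ for $\tau\in\R$. So $\partial_i\log\psi$ is constant on the $j$-th axis near the origin. Differentiate $r-1$ times along this axis.
\end{proof}

\section{Identifiability from one determinant}\label{sec:proof}

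For $\T\in S^d(\R^n)$, let $F_\T(u)$ be the vector with entries $F_\T(u)_i=\T(e_i,u,\dots,u)$. A unit vector $u$ is an \emph{eigenvector} of $\T$ if $F_\T(u)$ is a multiple of $u$, possibly zero. Thus $\T\in V_\pmi$ exactly when $e_1,\dots,e_n$ are eigenvectors of $\T$.

Fix $\T\in V_\pmi$ and let $X$ be an $n\times n$ matrix of variables. We use the letters $u,v$ for columns of $X$, so that $u_i$ is the variable in row $i$ of column $u$. The polynomials
\begin{equation}\label{eq:system}
u_jF_\T(u)_i-u_iF_\T(u)_j\quad(i\neq j),
\qquad\qquad
\sum_{j=1}^nu_jv_j\quad(u\neq v)
\end{equation}
vanish at every orthogonal matrix whose columns are eigenvectors of $\T$. Put
\[
m=n(d-2)+1,
\]
and note that $m\geq d$. A \emph{relation} is a polynomial from \eqref{eq:system} multiplied by a monomial that brings its degree in each column to $m$. Let $\cM$ be the set of monomials that have degree $m$ in each column and contain two different variables from the same row.

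Every relation lies in $\spn\cM$. Indeed, consider a monomial of degree $m$ in each column that is not in $\cM$. Its $n$ columns use disjoint nonempty sets of rows, so it equals $\prod_kX_{\sigma(k),k}^m$ for a permutation $\sigma$. Its coefficient in a relation is the value of that relation at the corresponding permutation matrix. This value is zero because $\T\in V_\pmi$.

Let $L(\T)$ be the matrix of coefficients of the relations. It has a row for each choice of a polynomial in \eqref{eq:system} and a multiplier, and a column for each monomial in $\cM$. Its entries are constant or linear in $\T$, so
\begin{equation}\label{eq:p}
p(\T)=\det\bigl(L(\T)^\top L(\T)\bigr)
\end{equation}
is a polynomial on $V_\pmi$. We have $p(\T)\neq0$ if and only if $L(\T)$ has full column rank, that is, the relations span all of $\spn\cM$.

\begin{lemma}\label{lem:certificate}
Let $\T\in V_\pmi$ satisfy $p(\T)\neq0$. If the columns of an orthogonal matrix $Q$ are eigenvectors of $\T$, then $Q$ is a signed permutation matrix.
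\end{lemma}

\begin{proof}
All relations vanish at $Q$, hence so do all monomials in $\cM$. Suppose that a row of $Q$ has two nonzero entries. Choose a nonzero entry in each of the other $n-2$ columns. The $m$-th power of the product of these $n$ entries is a nonzero value of a monomial in $\cM$, a contradiction. So each row of $Q$ has a single nonzero entry, and the claim follows by orthogonality.
\end{proof}

It remains to find one tensor at which $p$ is nonzero.

\begin{lemma}\label{lem:witness}
The diagonal tensor $\cD=\sum_{i=1}^n2^{-i(d-2)}e_i^{\otimes d}$ satisfies $p(\cD)\neq0$.
\end{lemma}

\begin{proof}
We have $F_\cD(u)_i=2^{-i(d-2)}u_i^{d-1}$. Replace each variable $u_i$ by $2^iu_i$. This only rescales monomials, and up to nonzero factors it turns \eqref{eq:system} into
\begin{equation}\label{eq:diagonal}
u_i^{d-1}u_j-u_iu_j^{d-1},
\qquad\qquad
\sum_{j=1}^n4^ju_jv_j.
\end{equation}
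If the relations obtained from \eqref{eq:diagonal} do not span $\spn\cM$, then a nonzero linear functional $\varphi$ on $\spn\cM$ vanishes on all of them. Among the monomials $\mu\in\cM$ with $\varphi(\mu)\neq0$, take one with the most distinct variables and, subject to this, with $|\varphi(\mu)|$ largest. Fix distinct columns $u,v$ such that $u_iv_i$ divides $\mu$ for some $i$, and take the largest such $i$.

We may assume that $u_i^2v_i^2$ divides $\mu$. To see this, suppose that $u_i$ has exponent one. Since $m>n(d-2)$, some $u_k$ has exponent at least $d-1\geq2$, and so $k\neq i$. Exchange the factor $u_iu_k^{d-1}$ of $\mu$ for $u_i^{d-1}u_k$. This keeps the set of variables, and it keeps $\varphi(\mu)$ by the binomials in \eqref{eq:diagonal}. Do the same for $v$.

Now $\nu=\mu/(u_iv_i)$ contains every variable of $\mu$. Hence so does each monomial $\nu u_jv_j\in\cM$, and our choice of $\mu$ gives $|\varphi(\nu u_jv_j)|\leq|\varphi(\mu)|$. For $j>i$, one of $u_j,v_j$ is absent from $\mu$, so $\nu u_jv_j$ has more variables than $\mu$ and $\varphi(\nu u_jv_j)=0$. Applying $\varphi$ to the relation $\nu\sum_j4^ju_jv_j$, we get the contradiction
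\[
4^i|\varphi(\mu)|=\Bigl|\sum_{j<i}4^j\varphi(\nu u_jv_j)\Bigr|\leq\sum_{j<i}4^j|\varphi(\mu)|<4^i|\varphi(\mu)|.\qedhere
\]
\end{proof}

Together, the two lemmas say that a generic tensor in $V_\pmi$ has only one orthogonal basis of eigenvectors, up to order and signs. This is \cite[Theorem~1.1]{RSZ25a} for $d\geq3$. The passage to mixing matrices is the standard one from \cite{Com94,MZ24}.

\begin{proof}[Proof of Theorem~\ref{thm:between}]
Since $\cD\in V_\diag\subseteq V$, Lemma~\ref{lem:witness} shows that $p$ is not identically zero on $V$. Equality of the covariances reads $AA^\top=A'A'^\top$, so $Q=A^{-1}A'$ is orthogonal. Apply $A'^{-1}$ to $A\s$ and $A'\s'$. By \eqref{eq:multilinear}, equality of their $d$-th cumulants becomes $\kappa_d(Q^\top\s)=\kappa_d(\s')$. With $\T=\kappa_d(\s)$, the columns of $Q$ therefore satisfy
\[
\langle q_i,F_\T(q_j)\rangle=\T(q_i,q_j,\dots,q_j)=\kappa_d(\s')_{ij\dots j}=0\qquad(i\neq j).
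\]
So $F_\T(q_j)$ is a multiple of $q_j$ for every $j$, and Lemma~\ref{lem:certificate} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pmica}]
The covariance of $\s$ is diagonal by Lemma~\ref{lem:zeros}, hence positive definite. The vector $\s'$ is distributed as $A'^{-1}A\s$, so it too has positive variances and finite $d$-th moments. Subtract the means and absorb the standard deviations into the columns of $A$ and $A'$. Now $\s$ and $\s'$ are standardized and still PMI. By Lemma~\ref{lem:zeros}, they have identity covariance and $d$-th cumulants in $V_\pmi$. The conclusion follows from Theorem~\ref{thm:between} with $V=V_\pmi$.

Every cumulant of a Poisson variable with mean $4^i$ equals $4^i$. After standardization its $d$-th cumulant is $4^i/2^{id}=2^{-i(d-2)}$. So the standardized Poisson sources have $d$-th cumulant $\cD$, and $p(\cD)\neq0$.
\end{proof}

\section{Sufficiently general distributions}\label{sec:general}

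We first check that every PMI distribution is a limit of sufficiently general ones. We perturb by independent sources, as in \cite[Section~3]{RSZ25b}.

\begin{proposition}
Let $\s$ be standardized and PMI, with finite $d$-th moments. Let $\z$ be the standardized Poisson vector from Theorem~\ref{thm:pmica}, independent of $\s$. Then $(\s+\alpha\z)/\sqrt{1+\alpha^2}$ is standardized and PMI, and it is sufficiently general for all but finitely many $\alpha\in\R$.
\end{proposition}

\begin{proof}
The entries have variance one, and $\E(s_i+\alpha z_i\mid s_j,z_j)=0$ for $i\neq j$. This gives the first claim. For $\alpha\neq0$, the $d$-th cumulant is a nonzero multiple of $\cD+\alpha^{-d}\kappa_d(\s)$. Scaling a tensor rescales rows of $L$, so it does not affect whether $p$ vanishes. Finally, the polynomial $\beta\mapsto p(\cD+\beta\kappa_d(\s))$ is nonzero at $\beta=0$, so it has finitely many roots.
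\end{proof}

Next, every tensor in $V_\pmi$ is a PMI cumulant up to scale, and a second basis of eigenvectors can be realized by a second set of PMI sources. The construction is a variant of the Gram--Charlier perturbation of a Gaussian. Uniqueness for distributions is also studied in \cite{Zha26}, and we claim no priority for the rest of this section.

\begin{proposition}\label{prop:realize}
For every $\T\in V_\pmi$ there is a standardized PMI vector $\s$ such that $\kappa_d(\s)$ is a positive multiple of $\T$, and such that $Q^\top\s$ is PMI for every orthogonal matrix $Q$ whose columns are eigenvectors of $\T$.
\end{proposition}

\begin{proof}
Let $f(t)=\T(t,\dots,t)$, and let $\gamma$ and $\eta$ be the densities of $\mathcal N(0,I)$ and $\mathcal N(0,I/2)$. The function $f(-\partial)\eta$ is a polynomial times $\eta$, so its ratio to $\gamma$ is bounded. Thus $\gamma+\varepsilon f(-\partial)\eta$ is positive for small $\varepsilon>0$. Its Fourier transform is
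\[
\psi(t)=e^{-\|t\|^2/2}+\varepsilon\,\ri^df(t)\,e^{-\|t\|^2/4}.
\]
Since $\psi(0)=1$, this is the characteristic function of a random vector $\s$, and all moments of $\s$ are finite. The expansion $\log\psi(t)=-\|t\|^2/2+\varepsilon\,\ri^df(t)+O(\|t\|^{d+1})$ shows that $\s$ is standardized and that $\kappa_d(\s)=d!\,\varepsilon\,\T$.

Let $\s'=Q^\top\s$. Since $\nabla f=dF_\T$, the gradient $\nabla\psi(\tau q_j)$ is a multiple of $q_j$. Pairing it with $q_i$, for $i\neq j$, gives $\E(s'_ie^{\ri\tau s'_j})=0$ for all $\tau\in\R$. A finite signed measure is determined by its Fourier transform, so $\E(s'_i\mid s'_j)=0$. Taking $Q=I$ shows that $\s$ itself is PMI.
\end{proof}

Simpler conditions are stated for low orders in \cite[Theorem~4.1]{RSZ25b}: at most one zero diagonal entry when $d=3$, and distinct diagonal entries when $d=4$. They are derived there by a reduction to $n=2$. The following example shows that they are not sufficient when $n=3$. So Theorem~\ref{thm:pmica}, which uses the definition in Remark~\ref{rem:general}, cannot be strengthened by putting these conditions in place of $p\neq0$.

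\begin{example}\label{ex:low}
Let $n=3$ and $\ell=t_1+t_2+t_3$. Let $R=I-\frac23\mathbf 1\mathbf 1^\top$ be the reflection in the plane $\ell=0$. Consider the tensors given by the forms
\begin{align*}
f_3&=t_1^3+t_2^3+t_3^3-3t_1t_2t_3=\tfrac12\,\ell\,\bigl(3\|t\|^2-\ell^2\bigr),\\
f_4&=t_1^4-t_2^4-4t_3^2(t_1^2-t_2^2)+4t_1t_2t_3(t_1-t_2)\\
&=(t_1-t_2)(t_1+t_2-2t_3)\bigl(\ell^2-\|t\|^2+(t_1-t_2)^2\bigr).
\end{align*}
The form $f_d$ has no monomial $t_it_j^{d-1}$ with $i\neq j$, so both tensors lie in $V_\pmi$. Their diagonals are $(1,1,1)$ and $(1,-1,0)$, which meet the conditions above. The reflection negates $\ell$ and preserves $\|t\|^2$, $t_1-t_2$, and $t_1+t_2-2t_3$. Hence $f_d(Rt)=\pm f_d(t)$, and the columns of $R$ are a second orthogonal basis of eigenvectors. For the sources from Proposition~\ref{prop:realize}, the vector $\x=I\s=R(R^\top\s)$ has two PMI representations, although $R$ is not a scaled permutation matrix.
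\end{example}

\section*{Discussion}

We derived the identifiability of PMICA from the rank of one matrix at one diagonal tensor. Pairwise mean independence enters the construction in a single place: it makes the permutation matrices solutions of \eqref{eq:system}, which confines the relations to $\spn\cM$.

The polynomial \eqref{eq:p} gives a sufficient condition for every $n$ and $d$. We do not claim that the condition is necessary, and $L(\T)$ is too large to be a practical test beyond small formats. It would be useful to have a certificate of size polynomial in $n$ for fixed $d$. Example~\ref{ex:low} shows that the conditions on the diagonal that work for two sources do not supply one.

\end{document}
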